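\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathfrak C}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\gS}{\mbox{ga-S}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\sub}{\prec_{\K}}
\newcommand{\rest}{\upharpoonright}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\Large A HANF NUMBER FOR THE ORDER PROPERTY AND UPWARD STABILITY TRANSFER WITHOUT TAMENESS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be an abstract elementary class with a monster model, and let $H=\beth_{(2^{\LS(\K)})^+}$. We prove in ZFC, with no tameness or locality assumption, that if $\K$ has the order property for tuples of any length, then it has it for tuples of length less than $H$. It follows that Galois stability in a single cardinal $\lambda\geq\beth_H$ excludes the order property at every length. It also forces types over sufficiently saturated models to be tame, up to a scale determined by the saturation. We deduce upward transfer theorems for Galois stability. In particular, if there is a measurable cardinal anywhere above $\LS(\K)$, or a proper class of weakly compact cardinals, the stability spectrum of $\K$ is either bounded below $\beth_H$ or a proper class.
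\end{abstract}

\section{\large\textnormal{INTRODUCTION}}

A central aim of classification theory for nonelementary classes is to show that the behavior of a class in small cardinals controls its behavior in all larger ones. For first-order stability this rests on compactness: instability is always witnessed by a formula ordering finite tuples, so nothing new can happen at a large cardinal. In an abstract elementary class (AEC), Galois types need not be determined by their small pieces. It is therefore conceivable that a class looks stable for a very long time, and then orders a sequence of enormous tuples in a way that no shorter tuples can detect.

The usual way to exclude this is to assume tameness. Grossberg and VanDieren \cite{gv} show that a $\tau$-tame AEC with amalgamation which is stable in some $\lambda\geq\tau$ is stable in every $\mu=\mu^\lambda$. Baldwin, Kueker and VanDieren \cite{bkv} prove further transfers from tameness and locality. Lieberman \cite{lieb}, whose paper is our starting point, extends their results by means of Morley-like ranks, isolating the role of stability in a cardinal $\lambda$ with $\lambda^{\aleph_0}>\lambda$. For tame classes, Vasey proves that stability is equivalent to the failure of the order property \cite{vinf} and determines the eventual stability spectrum under the singular cardinal hypothesis \cite{vtow}; see also Leung \cite{leung}. The transfers in these papers start at or above a cardinal of (possibly weak) tameness.

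Much less is known without tameness. Transfer from small cardinals fails: for each $n<\omega$, the Hart--Shelah example \cite{hs} gives a class with amalgamation and countable L\"owenheim--Skolem number which is stable in $\aleph_n$ and not in $\aleph_{n+1}$ \cite{bk}. Shelah \cite{sh394}, continuing \cite{gs}, bounds the length of the \emph{sequences} needed to witness the order property when the length of the \emph{tuples} is fixed. This leaves one condition for each length of tuple, and stable independence \cite{lrv} requires all of them. To our knowledge, the only explicit threshold known for stability transfer in general is a strongly compact cardinal, above which every AEC with smaller L\"owenheim--Skolem number is tame \cite{boney}. That route cannot give a small threshold, since tameness of all AECs is a large cardinal axiom \cite{bu}.

We show that there is a small threshold. Put $h(\kappa)=\beth_{(2^\kappa)^+}$ and $H=h(\LS(\K))$. The following hold in ZFC for every AEC with a monster model.
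\begin{enumerate}
\item If $\K$ has the order property for tuples of some length, it has it for tuples of length less than $H$ (Theorem~\ref{main}).
\item If $\K$ is stable in one cardinal $\lambda\geq\beth_H$, or in $2^H$, it has the order property at no length (Corollary~\ref{onecard}).
\item In that case, for every $\kappa\geq H$, two types over an $h(\kappa)^+$-saturated model which agree on submodels of size less than $H$ agree on submodels of size $\kappa$ (Theorem~\ref{tame}).
\end{enumerate}
Stability in $\lambda\geq\beth_H$ then transfers to a proper class of cardinals if $\K$ is tame at \emph{any} cardinal, however far above $\lambda$ (Theorem~\ref{tametransf}), or if types are local along chains of one suitable length (Corollary~\ref{localtransf}). A measurable cardinal supplies such locality for every class below it, and the threshold remains $\beth_H$ (Corollary~\ref{dichotomy}). We do not remove this last hypothesis: for a class with no locality at all, our ZFC results count types only up to agreement on the members of a filtration (Theorem~\ref{count}).

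The proof uses Morley's method of extracting indiscernibles \cite{morley}, with Ehrenfeucht--Mostowski models viewed as functors, as in \cite{mp}. It is an induction on cardinals which alternates two steps. In the first, a large set of parameters is absorbed into such a functor one element at a time, much as in Shelah's proof that saturated models are model-homogeneous. In the second, the parameters and the indiscernibles exchange roles.

\section{\large\textnormal{PRELIMINARIES}}

We refer to \cite{baldwin} for the definition and basic theory of AECs.

\begin{ass}
$(\K,\sub)$ is an AEC with amalgamation, joint embedding and arbitrarily large models. We write $\sigma=\LS(\K)$, and assume that the signature has size at most $\sigma$.
\end{ass}

Fix a monster model $\C$. Embeddings are strong embeddings, and types are Galois types. Tuples may have any length, and we write $\bar a\equiv_M\bar b$ if $\bar a$ and $\bar b$ have the same type over $M$, omitting $M$ for types over the empty set. Tuples in two different models have the same type exactly when the models embed in a third so as to identify the tuples. We write $\gS(M)$ for the set of types of single elements over $M$. The class is \emph{stable in $\lambda$} if $|\gS(M)|\leq\lambda$ whenever $|M|\leq\lambda$. Recall that over a model of size $\nu\geq\sigma$ there are at most $2^\nu$ types of tuples of length at most $\nu$.

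\begin{defn}
\begin{enumerate}
\item Types $p,q\in\gS(M)$ are \emph{$\kappa$-equivalent} if $p\rest N=q\rest N$ for all $N\sub M$ with $|N|\leq\kappa$. The class is \emph{$\kappa$-tame} if $\kappa$-equivalent types are equal.
\item For regular $\rho$, the class is \emph{$\rho$-local} if types over the union of a continuous chain $(M_i)_{i<\rho}$ are equal whenever they agree on every $M_i$.
\item The class has the \emph{$\alpha$-order property} if for every $\theta$ there are tuples $(\bar a_i)_{i<\theta}$ of length at most $\alpha$ such that $\bar a_i\bar a_j\not\equiv\bar a_l\bar a_k$ whenever $i<j$ and $k<l$. It has the \emph{order property} if it has the $\alpha$-order property for some cardinal $\alpha$.
\end{enumerate}
\end{defn}

We need Ehrenfeucht--Mostowski models on several linear orders at once. Let $\mathbf{Lin}$ be the category of linear orders, including the empty one, with order embeddings. We write $I+J$ for the ordered sum and $1$ for the one-point order.

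\begin{defn}
A \emph{blueprint} in $n$ variables is a functor $\Phi:\mathbf{Lin}^n\to\K$ preserving directed colimits. Its \emph{size} is $|\Phi|=\sigma+|\Phi(\omega,\dots,\omega)|$. A \emph{morphism} of blueprints is a natural transformation. When a morphism $\Phi\to\Psi$ is understood, we write $\Phi\leq\Psi$ and call $\Psi$ an \emph{extension} of $\Phi$.
\end{defn}

A blueprint is determined by its values on finite orders, and any functor on finite orders extends to a blueprint. We treat the maps induced by inclusions of orders as inclusions. If $x\in\Phi(\bar u)$ with $\bar u$ finite, its \emph{translates} in $\Phi(\bar I)$ are its images under the maps induced by embeddings $\bar u\to\bar I$.

The union of a chain of blueprints is a blueprint. Any $\kappa$ elements of the models $\Phi(\bar u)$, with $\bar u$ finite, lie in a sub-blueprint of size at most $\kappa+\sigma$. To see this, alternate $\omega$ times between applying the L\"owenheim--Skolem axiom and closing under the countably many maps between finite ordinals.

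A \emph{Skolem expansion} of $N\in\K$ is an expansion, with at least one constant, in which the reduct of every substructure is a strong submodel of $N$. By Shelah's presentation theorem there is one in a language of size $\sigma$, and any further expansion of it is again one. The substructure generated by a set is its \emph{hull}. The following is Morley's omitting types theorem in the form used for AECs; see \cite{morley}, \cite{sh394}, and Chapter~8 and Appendix~A of \cite{baldwin}.

\begin{fact}\label{morley}
Let $\kappa\geq\sigma$. Suppose that for arbitrarily large $\theta<h(\kappa)$ we are given a Skolem expansion $N_\theta$, in a fixed language of size at most $\kappa$, and a sequence $(x^\theta_i)_{i<\theta}$ of tuples from $N_\theta$ of a fixed length at most $\kappa$. Then there is a functor assigning to each linear order $I$ a structure $\Psi(I)$ generated by tuples $(y_i)_{i\in I}$, such that for finite $I$ the structure $\Psi(I)$, with its generators, is isomorphic to the hull of an increasing subsequence of one of the given sequences. The reduct of $\Psi$ is a blueprint of size at most $\kappa$.
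\end{fact}

We say that $\Psi$ is \emph{extracted} from the given sequences. The fact applies in particular to a single sequence of length $h(\kappa)$. Since hulls are strong submodels, the Galois type of finitely many $y_i$ is that of an increasing subsequence of a given sequence. Thus one sequence of length $h(\alpha)$ suffices to witness the $\alpha$-order property when $\alpha\geq\sigma$.

We mostly use the following consequence, in which $\bar\theta=(\theta,\dots,\theta)$.

\begin{lemma}\label{extract}
Let $\Phi_1,\Phi_2$ be blueprints in the same variables, of size at most $\kappa$. Suppose that for arbitrarily large $\theta<h(\kappa)$ we are given embeddings $f^\theta_\ell:\Phi_\ell(\bar\theta)\to N_\theta$, for $\ell=1,2$. Then there are a blueprint $\Psi$ and morphisms $g_\ell:\Phi_\ell\to\Psi$ with the following property. For each finite $\bar u$ there are $\theta$, a copy $\bar v$ of $\bar u$ in $\bar\theta$, and an embedding $\Psi(\bar u)\to N_\theta$ carrying $g_\ell$ to $f^\theta_\ell\rest\Phi_\ell(\bar v)$ for $\ell=1,2$.
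\end{lemma}

\begin{proof}
Enlarge $N_\theta$ and regard $\theta$ as a subset of it. For each tuple $\bar u$ of finite ordinals and each $x\in\Phi_\ell(\bar u)$, add to a Skolem expansion of $N_\theta$ a function sending a copy of $\bar u$ in $\bar\theta$ to the image under $f^\theta_\ell$ of the corresponding translate of $x$. Extract $\Psi_0$ from the sequences $(i)_{i<\theta}$, and put $\Psi(I_1,\dots,I_n)=\Psi_0(I_1+\dots+I_n)$.

The new functions define the maps $g_\ell$. On finite orders these are copies of restrictions of the $f_\ell^\theta$, so they are well defined and natural, and they are strong embeddings by coherence. The general case follows by directed colimits.
\end{proof}

In particular, if all translates of $x_1\in\Phi_1(\bar u)$ and $x_2\in\Phi_2(\bar u)$ are identified by the given embeddings, then $g_1(x_1)=g_2(x_2)$. Since $\K$ has amalgamation, \emph{blueprints have amalgamation}.

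\section{\large\textnormal{CUTS IN BLUEPRINTS}}

The order property says that some parameter detects a cut in an indiscernible sequence. We reformulate this so that the parameter may itself depend on finitely many linear orders $\bar P$. A very long parameter then counts as small, provided that it consists of the translates of a small set.

\begin{defn}
A \emph{configuration} $(A,\Xi,X)$ with \emph{parameter variables} $\bar P$ consists of
\begin{itemize}
\item blueprints $A(\bar P;L)$ and $\Xi(\bar P;I,J)$;
\item a morphism $A(\bar P;I+J)\to\Xi(\bar P;I,J)$, natural in $\bar P,I,J$;
\item a set $X$ of elements of the models $\Xi(\bar u;\emptyset,\emptyset)$, with $\bar u$ finite.
\end{itemize}
Let $X(\bar P)$ be the tuple of all translates of elements of $X$ in $\Xi(\bar P;\emptyset,\emptyset)$, indexed by the elements and the embeddings used. Let $t(\bar P;I,J)$ be the type in $\Xi(\bar P;I,J)$ of the tuple consisting of $A(\bar P;I+J)$ followed by $X(\bar P)$. The configuration is \emph{cut-free} if, for all orders,
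\begin{equation}\label{cut}
t(\bar P;I,J)=t(\bar P;I+J,\emptyset).
\end{equation}
We write $S_n(\kappa,\mu)$ for the statement that every configuration with $n$ parameter variables, $|A|\leq\kappa$ and $|X|\leq\mu$ is cut-free. We write $S(\kappa,\mu)$ if $S_n(\kappa,\mu)$ holds for all $n<\omega$.
\end{defn}

The types $t$ do not change if we replace $\Xi$ by an extension, or by a sub-blueprint containing $X$ and the image of $A$. So we may always arrange that $|\Xi|\leq|A|+|X|$.

The first lemma says that a configuration is cut-free exactly when its parameters can be absorbed into $A$.

\begin{lemma}\label{absorb}
Let $(A,\Xi,X)$ be a configuration with $|\Xi|\leq\kappa$. The following are equivalent.
\begin{enumerate}
\item[(a)] The configuration is cut-free.
\item[(b)] For arbitrarily large $\theta<h(\kappa)$, equation~(\ref{cut}) holds when each of the orders $\bar P,I,J$ is $\theta$.
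\item[(c)] There are extensions $A'\geq A$ and $\Xi'\geq\Xi$, and a morphism $A'(\bar P;I+J)\to\Xi'(\bar P;I,J)$ extending the given one, whose image at $I=J=\emptyset$ contains $X$.
\end{enumerate}
In (c) we may take $|A'|\leq|A|+|X|$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b). Let $\Xi_0\leq\Xi$ have size at most $|A|+|X|$ and contain $X$ and the image of $A$. Put $A'(\bar P;L)=\Xi_0(\bar P;L,\emptyset)$. This extends $A$, and contains a copy of $X$ at $L=\emptyset$. Equation~(\ref{cut}) says that $A'(\bar P;I+J)$ and $\Xi(\bar P;I,J)$ embed in a common model so that the two copies of $A(\bar P;I+J)$, and the two copies of $X(\bar P)$, are identified. Lemma~\ref{extract} gives $\Xi'$.

Assume (c), and let $X'$ be the preimage of $X$ in the models $A'(\bar u;\emptyset)$. Then $t(\bar P;I,J)$ is the type of $A(\bar P;I+J)$ followed by $X'(\bar P)$, computed in $A'(\bar P;I+J)$. This depends only on $\bar P$ and $I+J$.
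\end{proof}

Equalities of Galois types need not pass to unions, but the witnesses in (c) do.

\begin{prop}[Absorption]\label{chain}
Let $\sigma\leq\kappa<\mu$. If $S_n(\nu,1)$ holds whenever $\sigma\leq\nu<\mu$, then $S_n(\kappa,\mu)$ holds.
\end{prop}

\begin{proof}
Let $(A,\Xi,X)$ be given, with $|A|\leq\kappa$ and $X=\{x_\beta:\beta<\mu\}$. We build continuous chains $(A_\beta)_{\beta\leq\mu}$ and $(\Xi_\beta)_{\beta\leq\mu}$, starting from $A$ and $\Xi$, with compatible morphisms
$$A_\beta(\bar P;I+J)\to\Xi_\beta(\bar P;I,J)$$
and with $|A_\beta|\leq\kappa+|\beta|$. At limits take unions. For $\beta<\mu$ we have $|A_\beta|<\mu$, so the configuration $(A_\beta,\Xi_\beta,\{x_\beta\})$ is cut-free. Let $A_{\beta+1}$ and $\Xi_{\beta+1}$ be given by Lemma~\ref{absorb}(c). In the end, $A_\mu$ and $\Xi_\mu$ witness (c) for $(A,\Xi,X)$.
\end{proof}

Absorption increases the number of parameters. To increase the size of $A$, we first place a copy of the parameters at every point of the order.

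\begin{lemma}\label{array}
For every configuration $(A,\Xi,X)$ there are a blueprint $\Phi(\bar P;L)$ extending $A$ and a morphism
$$\Xi(\bar P;I,J)\to\Phi(\bar P;I+1+J)$$
which commutes with the maps from $A(\bar P;I+J)$.
\end{lemma}

\begin{proof}
Let each of $\bar P,L$ be $h(|\Xi|)$, and place $A(\bar P;L)$ in $\C$. For each $l\in L$, use amalgamation to choose an embedding
$$f_l:\Xi(\bar P;L_{<l},L_{>l})\to\C$$
over $A(\bar P;L\setminus\{l\})$. Take a model containing $A(\bar P;L)$ and all the images. Code the embeddings by function symbols as in the proof of Lemma~\ref{extract}, with $l$ as one more argument, and apply Fact~\ref{morley}.
\end{proof}

For $l\in L$, write $X_l(\bar P)$ for the resulting copy of $X(\bar P)$ in $\Phi(\bar P;\{l\})$. If $I<l<J$ in $L$, then the type of $A(\bar P;I+J)$ followed by $X_l(\bar P)$ is $t(\bar P;I,J)$. The copies $X_l(\bar P)$ form an indiscernible sequence of their own, and we may regard $A$ as a parameter for it.

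\begin{prop}[Exchange]\label{exchange}
For $\kappa\geq\sigma$, $S_{n+2}(\sigma,\kappa)$ implies $S_n(\kappa,1)$.
\end{prop}

\begin{proof}
Let $(A,\Xi,X)$ have $n$ parameter variables, $|A|\leq\kappa$ and $X=\{x\}$, where $x\in\Xi(\bar u;\emptyset,\emptyset)$. Let $\Phi$ be as in Lemma~\ref{array}. Let $B\leq\Phi$ be a sub-blueprint of size $\sigma$ containing the image of $x$ in $\Phi(\bar u;1)$.

We define a configuration $(B,\Xi',X')$ whose parameter variables are $\bar P,I,J$. Regard $B$ as not depending on $I$ and $J$, and put
$$\Xi'(\bar P,I,J;U,V)=\Phi(\bar P;I+U+J+V).$$
The morphism $B(\bar P;U+V)\to\Xi'(\bar P,I,J;U,V)$ is induced by the inclusion of orders. Let $X'$ consist of the elements of the models
$$A(\bar u';v+w)\subseteq\Xi'(\bar u',v,w;\emptyset,\emptyset),$$
where $\bar u',v,w$ range over finite ordinals. Then $|X'|\leq\kappa$, and $X'(\bar P,I,J)$ enumerates $A(\bar P;I+J)$.

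By hypothesis the new configuration is cut-free. Compare $(U,V)=(1,\emptyset)$ with $(U,V)=(\emptyset,1)$. We find that the pair consisting of $B(\bar P;1)$ and $A(\bar P;I+J)$ has the same type in $\Phi(\bar P;I+1+J)$ as in $\Phi(\bar P;I+J+1)$. Restricting from $B(\bar P;1)$ to the translates of $x$ gives equation~(\ref{cut}).
\end{proof}

Each of the two propositions supplies the hypothesis of the other.

\begin{thm}\label{induction}
If $S(\sigma,1)$ holds, then every configuration is cut-free.
\end{thm}

\begin{proof}
We prove $S(\mu,1)$ by induction on $\mu\geq\sigma$. Let $\mu>\sigma$, and suppose that $S(\nu,1)$ holds whenever $\sigma\leq\nu<\mu$. Proposition~\ref{chain} gives $S(\sigma,\mu)$, and Proposition~\ref{exchange} then gives $S(\mu,1)$. This completes the induction. One more application of Proposition~\ref{chain} gives $S(\kappa,\mu)$ for all $\kappa$ and $\mu$.
\end{proof}

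\section{\large\textnormal{STABILITY AND THE ORDER PROPERTY}}

The hypothesis of Theorem~\ref{induction} concerns only blueprints of size $\sigma$, so it is decided below $H$. This gives our main result.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\K$ does not have the $\alpha$-order property for any $\alpha<H$.
\item[(b)] Every configuration is cut-free.
\item[(c)] $\K$ does not have the order property.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (a).

Suppose that (b) fails. By Theorem~\ref{induction} there is a configuration $(A,\Xi,X)$ which is not cut-free, with $|\Xi|=\sigma$ and $|X|=1$. By Lemma~\ref{absorb}, equation~(\ref{cut}) fails for some orders $\bar P,I,J$ of size less than $H$. Let $\Phi$ be as in Lemma~\ref{array}. For any ordinal $\theta$, let
$$L=I+\sum_{d<\theta}(J_d+\{l_d\}),$$
where each $J_d$ is a copy of $J$. In $\Phi(\bar P;L)$, let $\bar x_d$ enumerate $A(\bar P;I+J_d)$, uniformly in $d$, and let $\bar y_d=X_{l_d}(\bar P)$. The type of $\bar x_d\bar y_e$ is $t(\bar P;I+J,\emptyset)$ if $d<e$, and is $t(\bar P;I,J)$ if $d>e$. So the tuples $\bar x_d\bar y_d$ witness the order property. Their length is less than $H$ and does not depend on $\theta$. Thus (a) fails.

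Finally, suppose that $\K$ has the $\alpha$-order property, with $\alpha\geq\sigma$. Fact~\ref{morley} gives a blueprint $A(L)$ of size at most $\alpha$, and a tuple $\bar a$ in $A(1)$ whose translates in $A(2)$ satisfy $\bar a_0\bar a_1\not\equiv\bar a_1\bar a_0$. Put $\Xi(I,J)=A(I+1+J)$, and let $X$ be the set of entries of $\bar a$ in $\Xi(\emptyset,\emptyset)$. Then $t(\emptyset,1)\neq t(1,\emptyset)$. Thus $S_0(\alpha,\alpha)$ fails, and so does (b).
\end{proof}

The order property for long tuples gives many types of long tuples. When $\lambda^\alpha>\lambda$, this does not by itself give many types of single elements. Absorption closes that gap as well.

\begin{thm}\label{unstable}
Suppose that $\K$ has the $\alpha$-order property, where $\alpha\geq\sigma$. Then $\K$ is unstable in every $\lambda\geq h(\alpha)$, and in every infinite $\lambda$ with $\lambda^\alpha=\lambda$.
\end{thm}

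\begin{proof}
Fix a linear order $D$ of size $\lambda$ with more than $\lambda$ cuts.

Suppose that $\lambda\geq h(\alpha)$. We have just seen that $S_0(\alpha,\alpha)$ fails. By Proposition~\ref{chain} with $\mu=\alpha^+$, so does $S_0(\alpha,1)$. Let $(A,\Xi,\{c\})$ witness this, with $|\Xi|\leq\alpha$. There are no parameter variables, so $c$ is its only translate. By Lemma~\ref{absorb} there are orders $I,J$ of size less than $h(\alpha)$ with $t(I,J)\neq t(I+J,\emptyset)$.

Let $M=A(I+\sum_{d\in D}J_d)$, where each $J_d$ is a copy of $J$. Then $|M|\leq\lambda$. Each cut $D=D_0+D_1$ gives a type over $M$, namely that of $c$ in
$$\Xi\Big(I+\sum_{d\in D_0}J_d,\ \sum_{d\in D_1}J_d\Big).$$
The restriction of this type to $A(I+J_d)$ determines whether $d\in D_0$. Hence $|\gS(M)|>\lambda$.

Now suppose that $\lambda^\alpha=\lambda$. Take $A$ and $\bar a$ as in the last paragraph of the proof of Theorem~\ref{main}. Placing $\bar a$ in the cuts of $D$ gives more than $\lambda$ types of $\alpha$-tuples over $A(D)$. If $\K$ were stable in $\lambda$, there would be an extension of $A(D)$ of size $\lambda$ into which all extensions of size $\lambda$ embed over $A(D)$ (see \cite{gv}). It would realize all these types, although it contains only $\lambda$ tuples of length $\alpha$.
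\end{proof}

Since $H$ is a strong limit cardinal, $h(\alpha)<\beth_H$ for every $\alpha<H$. The last two theorems therefore give:

\begin{cor}\label{onecard}
If $\K$ has the order property, then the cardinals in which it is stable are bounded below $\beth_H$. If $\K$ is stable in some $\lambda\geq\beth_H$, or in some infinite $\lambda=\lambda^{<H}$ such as $2^H$, then $\K$ does not have the order property.
\end{cor}

\section{\large\textnormal{TRANSFER RESULTS}}

To return from the order property to the number of types, we use a splitting argument of Shelah \cite{sh394}. We include the proof, with no attempt to optimize the exponent. Write $\kappa^*=2^{h(\kappa)}$.

\begin{lemma}\label{fewtypes}
Suppose that $\K$ does not have the $\kappa$-order property, where $\kappa\geq\sigma$. If $\mu^{\kappa^*}=\mu$ is infinite and $|M|\leq\mu$, then $\gS(M)$ has at most $\mu$ classes under $\kappa$-equivalence.
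\end{lemma}

\begin{proof}
Enlarging $M$ does not decrease the number of classes, so we may assume that $M$ is $(\kappa^*)^+$-saturated and of size $\mu$. Let $a$ realize $p\in\gS(M)$. Say that $p$ \emph{splits} over $N\sub M$ if there are tuples $\bar c\equiv_N\bar c'$ in $M$, of length at most $\kappa$, with $a\bar c\not\equiv a\bar c'$.

Suppose that $p$ splits over every $N\sub M$ of size at most $h(\kappa)$. Build a chain $(N_i)_{i<h(\kappa)}$ of such submodels, with $\bar c_i,\bar c_i',a_i$ in $N_{i+1}$, as follows. The tuples $\bar c_i,\bar c_i'$ witness splitting over $N_i$, and $a_i$ realizes the restriction of $p$ to a model containing $N_i\bar c_i\bar c_i'$. Then $a_i\bar c_j\equiv a_i\bar c'_j$ if and only if $i<j$. By Fact~\ref{morley} this gives the $\kappa$-order property, a contradiction.

So each $p$ fails to split over some $N$ of size at most $h(\kappa)$. For each such $N$, fix $N'\sub M$ of size $\kappa^*$ which realizes every type over $N$ of a tuple from $M$ of length at most $\kappa$. Two types which do not split over $N$ and agree on $N'$ are $\kappa$-equivalent. There are at most $\mu^{h(\kappa)}\cdot2^{\kappa^*}=\mu$ pairs $(N,p\rest N')$.
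\end{proof}

Thus stability in one cardinal bounds the number of types at every scale.

\begin{thm}\label{tametransf}
Suppose that $\K$ is stable in some $\lambda\geq\beth_H$. For every $\kappa\geq\sigma$ and every infinite $\mu=\mu^{\kappa^*}$, there are at most $\mu$ types up to $\kappa$-equivalence over any model of size $\mu$. In particular, if $\K$ is $\tau$-tame for some $\tau\geq\sigma$, then $\K$ is stable in every infinite $\mu=\mu^{\tau^*}$.
\end{thm}

\begin{proof}
Combine Corollary~\ref{onecard} with Lemma~\ref{fewtypes}.
\end{proof}

No relation between $\lambda$ and $\tau$ is required. The theorem produces stability above the tameness cardinal, which is where the transfers of \cite{gv}, \cite{bkv} and \cite{lieb} begin. By \cite{boney}, its last sentence applies to every $\K$ once there is a strongly compact cardinal above $\sigma$.

\section{\large\textnormal{AECS WITHOUT TAMENESS}}

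The exponent in Theorem~\ref{tametransf} grows with $\kappa$. We now show that over sufficiently saturated models, the larger scales carry no further information. This will let us replace tameness by locality along chains of one length.

\begin{defn}
Let $W$ be a blueprint in one variable. Elements $a,b\in W(1)$ are \emph{parallel} if $a\equiv_{W'(\emptyset)}b$ for every extension $W'\geq W$.
\end{defn}

By amalgamation of blueprints, parallelism is unaffected by passing to an extension of $W$, or to a sub-blueprint containing $a$ and $b$. The next lemma is an analogue of the first-order fact that a stationary type is determined over a model containing a Morley sequence in it.

\begin{lemma}\label{parallel}
Assume that $\K$ does not have the order property. Let $a,b\in W(1)$, and suppose that for every order $P$, the translates of $a$ and $b$ at the last point of $P+1$ have the same type over $W(P)$. Then $a$ and $b$ are parallel.
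\end{lemma}

\begin{proof}
Let $W'\geq W$ and $C=W'(\emptyset)$. We build a continuous chain of blueprints $\Xi_\gamma(P)$, indexed by ordinals and starting from $W'$, with compatible morphisms
$$g_\gamma:W(P+\gamma)\to\Xi_\gamma(P).$$
Here $g_0$ is the inclusion, and we require $g_\gamma(a_\beta)\equiv_C b$ for each $\beta<\gamma$, where $a_\beta$ is the translate of $a$ at $\beta$. At limits take unions.

Given $g_\gamma$, let $*$ be a new last point of $P$, and consider $b_*\in\Xi_\gamma(P+\{*\})$. Clearly $b_*\equiv_C b$. The following have the same type:
\begin{enumerate}
\item $g_\gamma[W(P+\gamma)]$ followed by $b_*$, in $\Xi_\gamma(P+\{*\})$;
\item $W(P+\gamma)$ followed by $b_*$, in $W(P+\{*\}+\gamma)$;
\item $W(P+\gamma)$ followed by $b_\gamma$, in $W(P+\gamma+1)$;
\item $W(P+\gamma)$ followed by $a_\gamma$, in $W(P+\gamma+1)$.
\end{enumerate}
The first equality holds by naturality of $g_\gamma$. The second holds because the configuration $(W,W(I+1+J),\{b\})$ is cut-free, by Theorem~\ref{main}. The third is the hypothesis. So $W(P+\gamma+1)$ and $\Xi_\gamma(P+\{*\})$ can be amalgamated over $W(P+\gamma)$ with $a_\gamma$ identified with $b_*$. Lemma~\ref{extract} gives $\Xi_{\gamma+1}$ and $g_{\gamma+1}$.

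Take $P=\gamma=h(|W'|)$. In $\Xi_\gamma(P)$, the images of the translates of $a$ at points of $P$ have the type of $a$ over $C$, while those at points of $\gamma$ have the type of $b$ over $C$. Apply Lemma~\ref{extract} to $W(I+J)$ and the constant blueprint $C$. We obtain a configuration $(W,\Xi,C)$ in which $t(1,\emptyset)$ and $t(\emptyset,1)$ restrict to these two types. It is cut-free, so $a\equiv_C b$.
\end{proof}

The hypothesis of the lemma can be carried through an extraction.

\begin{lemma}\label{keep}
Assume that $\K$ does not have the order property. Let $(x_i)_{i<h(\kappa)}$ be a sequence in a Skolem expansion, as in Fact~\ref{morley}. Let $Y$ be a set of coordinates and $E\subseteq Y^2$. Suppose that for all $(r,s)\in E$ and all $i$, the elements $x_i(r)$ and $x_i(s)$ have the same type over the hull of $\{x_j\rest Y:j<i\}$. Then $\Psi$ can be extracted so that $y(r)$ and $y(s)$ are parallel for all $(r,s)\in E$, where $y$ is the generating tuple of $\Psi(1)$.
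\end{lemma}

\begin{proof}
Choose automorphisms $f_{i,r,s}$ of $\C$ witnessing the equalities of types. Take a model containing the given one and closed under these automorphisms and their inverses. Expand it by the old language, interpreted arbitrarily outside the given model, by Skolem functions of its own, and by binary functions for $(i,z)\mapsto f_{i,r,s}^{\pm1}(z)$. Extract $\Psi^+$ from the sequence $(i,x_i)_{i<h(\kappa)}$. Let $\Psi\leq\Psi^+$ be generated in the old language by the $y_i$, and let $W\leq\Psi$ be generated by the $y_i\rest Y$.

For each $i\in I$, the new functions define an automorphism of the model $\Psi^+(I)$ which fixes $W(I_{<i})$ and sends $y_i(r)$ to $y_i(s)$. Indeed, each instance of these assertions involves finitely many generators. So Lemma~\ref{parallel} applies to $W$.
\end{proof}

\begin{thm}\label{tame}
Assume that $\K$ does not have the order property. Let $\kappa\geq H$, and let $M$ be $h(\kappa)^+$-saturated. If $p,q\in\gS(M)$ agree on all submodels of size less than $H$, then they are $\kappa$-equivalent.
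\end{thm}

\begin{proof}
Suppose that $p\rest N\neq q\rest N$, where $N\sub M$ and $|N|\leq\kappa$. Fix a Skolem expansion of $M$ in a language $L_0$ of size $\sigma$. Proceeding lexicographically through $(i,\xi)\in h(\kappa)\times H$, choose $a_i^\xi,b_i^\xi\in M$ realizing $p$ and $q$, respectively, over the hull of $N$ and all earlier choices. We call $i$ the row and $\xi$ the column. We extract indiscernibles twice.

\emph{Step 1.} Name the elements of $N$ by constants, and extract a blueprint $\Phi(I)$ from the sequence of rows. Its generating tuple in $\Phi(1)$ is $(a^\xi,b^\xi)_{\xi<H}$. All the $a_i^\xi$ in one row have the same type over the hull of the earlier rows, and so do all the $b_i^\xi$. By Lemma~\ref{keep} we may therefore arrange that:
\begin{enumerate}
\item[(i)] $a^\xi$ is parallel to $a^\eta$, and $b^\xi$ to $b^\eta$, for all $\xi,\eta$.
\end{enumerate}
The copy of $N$ in $\Phi(\emptyset)$ shows that:
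\begin{enumerate}
\item[(ii)] $a^\xi$ is not parallel to $b^\xi$, for any $\xi$.
\end{enumerate}
For finite $v\subseteq H$, let $\Phi_v\leq\Phi$ be generated in $L_0$ by the columns in $v$. It has size $\sigma$, and it satisfies (i) and (ii) for $\xi,\eta\in v$.

\emph{Step 2.} Work in $\Phi(\omega)$, with the language $L_0$. Its columns $(a_i^\xi,b_i^\xi)_{i<\omega}$ form a sequence of countable tuples of length $H=h(\sigma)$. The hull of row $0$ is isomorphic to the hull of a row in $M$. Since $p$ and $q$ agree on submodels of size less than $H$, the elements $a_0^\xi$ and $b_0^\xi$ have the same type over the hull of $\{a_0^\eta,b_0^\eta:\eta<\xi\}$.

Extract from the sequence of columns by Lemma~\ref{keep}, with $Y$ the two coordinates in row $0$. The rows remain indiscernible, as this can be checked on finitely many columns. So we obtain a blueprint $\Theta(I,V)$ in two variables. For finite $V$, the blueprint $\Theta(-,V)$ with its generators is isomorphic to some $\Phi_v$, and hence satisfies (i) and (ii). In addition:
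\begin{enumerate}
\item[(iii)] in the blueprint $\Theta(1,-)$, the generators $a$ and $b$ are parallel.
\end{enumerate}

\emph{Step 3.} By (ii) there is an extension $W'\geq\Theta(-,1)$ such that $a\not\equiv_C b$, where $C=W'(\emptyset)$. Let $V=h(|W'|)$, and amalgamate $W'$ with $\Theta(-,V)$ over the first column, obtaining a blueprint $W''$. By (i), in $W''(1)$ we have
$$a^\eta\equiv_C a^0\not\equiv_C b^0\equiv_C b^\eta\qquad\mbox{for all }\eta\in V.$$
Apply Lemma~\ref{extract} to the embeddings of $\Theta(1,V)$ and $C$ in $W''(1)$. This gives an extension of $\Theta(1,-)$ in which $a$ and $b$ have different types over the value at $\emptyset$, contradicting (iii).
\end{proof}

Let $\mu=\beth_\mu>\sigma$. Call a continuous chain $(M_i)_{i<\cf(\mu)}$ with union of size $\mu$ \emph{rapid} if $H\leq|M_i|<\mu$ and $M_{i+1}$ is $h(|M_i|)^+$-saturated for all $i$. Since $\nu^*<\mu$ whenever $\nu<\mu$, every model of size $\mu$ is a strong submodel of the union of a rapid chain.

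\begin{thm}\label{count}
Let $\mu=\beth_\mu>\sigma$, and let $M$ be the union of a rapid chain $(M_i)_{i<\cf(\mu)}$. Suppose that either
\begin{enumerate}
\item[(a)] $\K$ does not have the order property, and $\cf(\mu)>H^*$; or
\item[(b)] $\K$ is stable in some $\lambda$ with $\beth_H\leq\lambda<\mu$ and $\lambda^{\aleph_0}>\lambda$, and $\cf(\mu)=\omega$.
\end{enumerate}
Then there are at most $\mu$ sequences $(p\rest M_i)_{i<\cf(\mu)}$ with $p\in\gS(M)$.
\end{thm}

\begin{proof}
In both cases $\K$ does not have the order property; in case (b) this is Corollary~\ref{onecard}. So by Theorem~\ref{tame}:
\begin{quote}
$(\dagger)$ Two types over $M_{i+1}$ which differ on $M_i$ differ on a submodel of $M_{i+1}$ of size less than $H$.
\end{quote}

In case (a), $\mu$ is a strong limit of cofinality greater than $H^*$, so $\mu^{H^*}=\mu$. By $(\dagger)$, the sequence of restrictions of $p$ depends only on its $H$-equivalence class. Lemma~\ref{fewtypes} bounds the number of classes by $\mu$.

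In case (b) we follow the tree construction by which total transcendence is derived from stability in \cite{lieb}, with $(\dagger)$ in place of tameness. Consider the tree $\bigcup_{k<\omega}\gS(M_k)$, ordered by extension. It has at most $\mu$ nodes. Every branch comes from a type over $M$, because increasing $\omega$-chains of types have upper bounds \cite[Theorem 11.1]{baldwin}. Suppose that there are more than $\mu$ branches, and call a node \emph{large} if more than $\mu$ branches pass through it.

At most $\mu$ branches contain a node which is not large. So large nodes exist, and each lies on more than $\mu$ branches consisting of large nodes. Since $\lambda^{\aleph_0}<\mu$, each large node has more than $\lambda$ large extensions at some level $k$. Choose $\lambda$ of these, and extend each to a large node at level $k+1$. By $(\dagger)$, any two of the resulting types differ on a submodel of size less than $H$.

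Iterating, we obtain nodes $p_\eta$, for $\eta\in{}^{<\omega}\lambda$, such that any two immediate successors of a node differ on a submodel of size less than $H$. All these submodels lie in one $N\sub M$ of size $\lambda$. The branches indexed by ${}^\omega\lambda$ give $\lambda^{\aleph_0}>\lambda$ distinct types over $N$, contradicting stability in $\lambda$.
\end{proof}

\begin{cor}\label{localtransf}
Suppose that $\K$ is stable in some $\lambda\geq\beth_H$.
\begin{enumerate}
\item If $\K$ is $\rho$-local for a regular $\rho>H^*$, then $\K$ is stable in every $\mu=\beth_\mu$ of cofinality $\rho$.
\item If $\lambda^{\aleph_0}>\lambda$ and $\K$ is $\omega$-local, then $\K$ is stable in every $\mu=\beth_\mu>\lambda$ of cofinality $\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Extend a given model of size $\mu$ to the union $M$ of a rapid chain. By locality, a type over $M$ is determined by its sequence of restrictions. Now apply Corollary~\ref{onecard} and Theorem~\ref{count}.
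\end{proof}

Boney \cite[Sections 5 and 6]{boney} shows that $\K$ is $\rho$-local whenever $\rho>\sigma$ is measurable. He also shows that if $\mu>\sigma$ is weakly compact, types over a model of size $\mu$ are determined by their restrictions to smaller submodels. This gives a statement with no locality hypothesis on the class.

\begin{cor}\label{dichotomy}
Suppose that there is a measurable cardinal above $\LS(\K)$, or a proper class of weakly compact cardinals. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\K$ is stable in some $\lambda\geq\beth_H$.
\item[(b)] $\K$ does not have the $\alpha$-order property for any $\alpha<H$.
\item[(c)] $\K$ is stable in a proper class of cardinals.
\end{enumerate}
If these conditions fail, the stability spectrum of $\K$ is bounded below $\beth_H$.
\end{cor}

\begin{proof}
Clearly (c) implies (a). Corollary~\ref{onecard} shows that (a) implies (b), and gives the last sentence. Assume (b). By Theorem~\ref{main}, $\K$ does not have the order property, so Theorem~\ref{count}(a) applies. Every inaccessible cardinal above $\sigma$ exceeds $H^*$. By the results of Boney just quoted, $\K$ is therefore stable in every weakly compact $\mu>\sigma$, and in every $\mu=\beth_\mu$ whose cofinality is a measurable cardinal above $\sigma$. Under either hypothesis these cardinals form a proper class.
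\end{proof}

The large cardinals play no part in locating the threshold. They serve only to identify two types that agree on every member of a rapid chain.

\end{document}
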